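\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Eb}{\overline{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Twisted Bhargava cubes as determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Savin classified the generic Bhargava cubes twisted by an \'etale cubic algebra $E$ in terms of twisted composition algebras $(C,Q,\beta)$ of $E$-dimension $2$, and determined their stabilizers. We give a short, self-contained proof of their theorem. It rests on the observation that the cube attached to $(C,Q,\beta)$ is the cubic form $v\wedge\beta(v)$.
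\end{abstract}

\maketitle

\section{\bf Introduction}

Bhargava \cite{B} derived Gauss composition from the action of $\SL_2(\Z)^3$ on $2\times2\times2$ cubes of integers. The three ways of slicing a cube produce three binary quadratic forms. Their common discriminant $\Delta$ is a quartic invariant, and the cubes with $\Delta\neq0$ are called generic. The space of cubes also occurs inside the split group $\Spin_8$, as the abelianized unipotent radical of the Heisenberg parabolic subgroup.
\vskip 5pt

Now let $F$ be a field and $E$ an \'etale cubic $F$-algebra. Passing to the quasi-split group $\Spin_8^E$ replaces the Levi factor and the space of cubes by
\[
M_E(F)=\{g\in\GL_2(E):\det g\in F^\times\},\qquad V_E(F)=F\oplus E\oplus E\oplus F.
\]
The action and the invariant $\Delta$ are recalled in Section \ref{S:cubes}. The aim of this note is to give a simple proof of the following theorem of Gan and Savin \cite[Theorem 1.1]{GS}.

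\begin{thm}\label{T:main}
Suppose that the characteristic of $F$ is neither $2$ nor $3$.
\vskip 5pt

\noindent (i) The following three sets are in natural bijection:
\begin{itemize}
\item[(a)] the generic $M_E(F)$-orbits on $V_E(F)$;
\item[(b)] the $E$-twisted composition algebras $(C,Q,\beta)$ of $E$-dimension $2$, up to $E$-isomorphism;
\item[(c)] the $F$-algebra embeddings $i:E\hookrightarrow J$ into Freudenthal-Jordan algebras of dimension $9$, up to $E$-isomorphism.
\end{itemize}
\vskip 5pt

\noindent (ii) If the orbit of a cube $P$ corresponds to $(C,Q,\beta)$ and to $(J,i)$, then
\[
\Stab_{M_E}(P)\cong\Aut_E(C,Q,\beta)\cong\Aut_E(i:E\hookrightarrow J)
\]
as algebraic groups over $F$.
\vskip 5pt

\noindent (iii) Let $K=F[\tau]/(\tau^2-\Delta(P))$ and $L=E\otimes_FK$. There is an exact sequence of algebraic groups over $F$
\[
1\longrightarrow T_{E,K}\longrightarrow\Stab_{M_E}(P)\longrightarrow\Z/2\Z\longrightarrow1,
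\]
where $T_{E,K}$ is the $2$-dimensional torus defined in $L^\times$ by $N_{L/E}(\lambda)=N_{L/K}(\lambda)=1$. The nontrivial element of $\Z/2\Z$ acts on $T_{E,K}$ by inversion.
\end{thm}

Let us explain the terms. An $E$-twisted composition algebra of $E$-dimension $2$ consists of a free $E$-module $C$ of rank $2$, a nondegenerate quadratic form $Q:C\to E$, and an $F$-quadratic map $\beta:C\to C$, subject to
\begin{equation}\label{E:axioms}
\beta(tv)=t^\#\beta(v),\qquad Q(\beta(v))=Q(v)^\#,\qquad b_Q(v,\beta(v))\in F
\end{equation}
for $t\in E$ and $v\in C$. Here $t^\#$ is the adjoint of $t$ (see \S\ref{SS:sharp}) and $b_Q(v,v')=Q(v+v')-Q(v)-Q(v')$. An $E$-isomorphism is an $E$-linear bijection respecting $Q$ and $\beta$. A Freudenthal-Jordan algebra of dimension $9$ is an $F$-algebra which, over a separable closure, is isomorphic to the $3\times3$ matrices with the product $z\circ z'=\frac12(zz'+z'z)$. An $E$-isomorphism $(J,i)\to(J',i')$ is an $F$-algebra isomorphism carrying $i$ to $i'$.
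\vskip 5pt

The correspondence between (b) and (c) is Springer's; see \cite[\S38A]{KMRT}. To compare (a) with (b), Gan and Savin compute the stabilizer of one cube from its eight defining equations, match it with the automorphism group of one algebra, and apply nonabelian Galois cohomology together with structure theory from \cite{KMRT}. They obtain (iii) by presenting every algebra as a Tits construction. A second argument \cite[\S\S9--10]{GS}, using reduced cubes and identities from \cite{SV}, makes the bijection explicit, and this is the form applied in \cite{GS2}. Orbits of related groups on the same space were described by Kable and Yukie \cite{KY}, also by Galois cohomology, and by Pollack \cite{P} in terms of balanced ideals.
\vskip 5pt

Our contribution is to base the whole proof on a formula for the inverse map. We regard a cube as an $F$-valued cubic form $P$ on $E^2$. The map $\beta$ which Gan and Savin attach to it is then the symplectic gradient of $P$, so Euler's identity gives
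\begin{equation}\label{E:intro}
P(v)=\det(v,\beta(v)).
\end{equation}
An $E$-linear isomorphism of algebras multiplies the right side by its determinant. Since cubes take values in $F$, this determinant lies in $F^\times$, and the isomorphism is an element of $M_E(F)$ relating the two cubes. The same formula produces a cube, defined over $F$, from any algebra. Thus no cohomology is needed, and the groups in (ii) are identified without being computed. The torus in (iii) then comes from an explicit square root of $\Delta(P)$ in $M_2(E)$, with no appeal to the Tits construction.
\vskip 5pt

Several ingredients are not new. The map from cubes to algebras is that of \cite[\S10]{GS}. For split $E$ it is the classical passage from a trilinear form to a composition of binary quadratic forms, studied by Dedekind \cite{D}; see also \cite[\S1.1]{CN} and \cite[\S15]{HS}. The form $P$ appears up to a scalar in \cite[Proposition 3.5]{GS}, as a factor of a Gram determinant, but is not identified there with the cube. The square root of $\Delta(P)$ is the usual action of a quadratic algebra on a binary quadratic space, used for cubes in \cite{B} and \cite{P}. Checking covariant identities at one point of an open orbit is a standard device; see \cite[\S1.3]{P}.
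\vskip 5pt

Besides \eqref{E:intro}, we need to know that each of the three kinds of object has a single normal form over a separable closure. These facts are known, but each can be proved in a few lines, and we do so in Sections \ref{S:tca}, \ref{S:springer} and \ref{S:cubes}. Springer's correspondence is proved along the way. Parts (i) and (ii) of the theorem are completed in Section \ref{S:orbits}, and part (iii) in Section \ref{S:stab}. No theorem from the works above is assumed.

\vskip 10pt

\section{\bf \'Etale Cubic Algebras}

\subsection{\bf Norm, trace and adjoint.}\label{SS:sharp}
Let $\Fb$ be a separable closure of $F$, and identify $\Eb=E\otimes_F\Fb$ with $\Fb^3$. We write $N$ and $\Tr$ for the norm and trace of $E/F$. The adjoint is the quadratic map $t\mapsto t^\#$ on $E$ given over $\Fb$ by
\[
(t_1,t_2,t_3)^\#=(t_2t_3,\,t_3t_1,\,t_1t_2).
\]
Thus $tt^\#=N(t)$. We put $s\times t=(s+t)^\#-s^\#-t^\#$.

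\subsection{\bf The plane $E^2$.}
Elements of $E^2$ are row vectors $v=(x,y)$, and matrices act on the right. Over $\Fb$, such a vector is a triple of vectors $v_j=(x_j,y_j)\in\Fb^2$. We write
\[
[v,v']=xy'-yx'\in E
\]
for the determinant of two vectors, so that $[vg,v'g]=\det(g)[v,v']$.

\subsection{\bf Extension of scalars.}\label{SS:scalars}
The field $F$ has at least five elements. Hence a nonzero polynomial of degree at most $4$, even one with coefficients in $\Fb$, is nonzero at some $F$-point. In particular the axioms \eqref{E:axioms} are polynomial identities, and they hold over $F$ if and only if they hold over $\Fb$. Nondegeneracy of a form can also be checked over $\Fb$. So can the property that an $E$-module is free of rank $2$, since $E$ is a product of fields.

\vskip 10pt

\section{\bf Twisted Composition Algebras}\label{S:tca}

From now on, all twisted composition algebras have $E$-dimension $2$.

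\subsection{\bf The distinguished algebra.}
Let $C_0$ be $E^2$ with
\[
Q_0(x,y)=xy,\qquad\beta_0(x,y)=(y^\#,x^\#).
\]
The first two axioms hold because $\#$ is multiplicative, and the third because $b_{Q_0}(v,\beta_0(v))=N(x)+N(y)$.

\subsection{\bf Normal form.}

\begin{lemma}\label{L:algebra}
Over $\Fb$, every twisted composition algebra is $\Eb$-isomorphic to $C_0$.
\end{lemma}

\begin{proof}
Nondegenerate binary quadratic forms over $\Fb$ are hyperbolic, so we may take $C=\Eb^2$ and $Q=xy$. Write $\beta(v)=(X,Y)$. The first axiom says that $X_1$ and $Y_1$ are bilinear forms in $(v_2,v_3)$, and similarly for the other indices. The second gives
\[
X_1Y_1=x_2y_2x_3y_3.
\]
By unique factorization, $Y_1$ is a nonzero scalar times one of $x_2,y_2$ times one of $x_3,y_3$. The coordinate changes $x_j\leftrightarrow y_j$ and $(x_j,y_j)\mapsto(cx_j,c^{-1}y_j)$ preserve $Q$. Using them for $j=2,3$, we arrange that $Y_1=x_2x_3$, and then $X_1=y_2y_3$. The third axiom says that $x_jY_j+y_jX_j$ does not depend on $j$. Therefore
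\[
x_jY_j+y_jX_j=x_1x_2x_3+y_1y_2y_3\qquad(j=1,2,3).
\]
As $X_j$ and $Y_j$ do not involve $x_j$ or $y_j$, it follows that $Y=x^\#$ and $X=y^\#$.
\end{proof}

\vskip 10pt

\section{\bf Springer's Construction}\label{S:springer}

\subsection{\bf The algebra $J(C)$.}
The linear map $\theta(a)=\Tr(a)-a$ on $E$ is bijective, with inverse $a\mapsto\frac12\Tr(a)-a$. For a twisted composition algebra $C$, let $J(C)$ be the space $E\oplus C$ with the commutative product $\circ$ whose squaring map is
\begin{equation}\label{E:square}
(a+v)^2=\bigl(a^2+\theta(Q(v))\bigr)+\bigl(\theta(a)v+\beta(v)\bigr),\qquad a\in E,\ v\in C.
\end{equation}
It contains $E$ as a subalgebra. Over $\Fb$, the map
\begin{equation}\label{E:matrix}
a+(x,y)\longmapsto
\begin{pmatrix}a_1&x_3&y_2\\ y_3&a_2&x_1\\ x_2&y_1&a_3\end{pmatrix}
\end{equation}
is an isomorphism from $J(C_0)$ to the Jordan algebra $M_3(\Fb)$. Indeed, the $(1,1)$, $(2,3)$ and $(3,2)$ entries of the square of this matrix are
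\[
a_1^2+x_2y_2+x_3y_3,\qquad(a_2+a_3)x_1+y_2y_3,\qquad(a_2+a_3)y_1+x_2x_3,
\]
as in \eqref{E:square}, and the other entries follow by cyclic symmetry.
\vskip 5pt

The trace form of a Freudenthal-Jordan algebra of dimension $9$ sends $(z,z')$ to one third of the trace of multiplication by $z\circ z'$. It is preserved by isomorphisms. On $M_3(\Fb)$ it is the matrix trace of $zz'$, so the orthogonal complement of the diagonal matrices consists of the matrices with zero diagonal.

\subsection{\bf The correspondence.}

\begin{prop}\label{P:springer}
The construction $C\mapsto(E\hookrightarrow J(C))$ gives a bijection between the sets (b) and (c) of Theorem \ref{T:main}, and identifies the automorphism groups as algebraic groups.
\end{prop}

\begin{proof}
By Lemma \ref{L:algebra} and \eqref{E:matrix}, $J(C)$ is a Freudenthal-Jordan algebra in which $C=E^\perp$. An $E$-isomorphism $J(C)\to J(C')$ therefore has the form $\mathrm{id}_E\oplus h$. By \eqref{E:square} and the bijectivity of $\theta$, such a map respects squares exactly when $h$ is $E$-linear and respects $Q$ and $\beta$. This holds after extension of scalars to any commutative $F$-algebra, which proves injectivity and the assertion on automorphism groups.
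\vskip 5pt

Now let $E\subset J$ be any embedding. Over $\Fb$ it is given by three nonzero idempotent matrices $p_1,p_2,p_3$ with $p_jp_l+p_lp_j=0$ for $j\ne l$. Multiplying by $p_j$ on either side gives $p_jp_l=-p_jp_lp_j=p_lp_j$, so $p_jp_l=0$. Hence the $p_j$ are simultaneously conjugate to the three diagonal matrix units, and $E\subset J$ becomes isomorphic to $E\subset J(C_0)$ over $\Fb$.

Put $C=E^\perp$. Then $J=E\oplus C$ and $E\circ C\subset C$, because this is so over $\Fb$. Define an action of $E$ on $C$ and maps $Q:C\to E$, $\beta:C\to C$ by
\[
\theta(a)v=2\,a\circ v,\qquad v^2=\theta(Q(v))+\beta(v).
\]
Over $\Fb$ these are the operations of $C_0$. So $C$ is a twisted composition algebra by \S\ref{SS:scalars}, and $J=J(C)$.
\end{proof}

\vskip 10pt

\section{\bf Twisted Bhargava Cubes}\label{S:cubes}

\subsection{\bf Cubes as cubic forms.}
We use the standard model of the representation, as in \cite[\S\S5--7]{GS}. For split $\Spin_8$, the Levi factor is the group of triples in $\GL_2^3$ with a common determinant. It acts on $F^2\otimes F^2\otimes F^2$ by the tensor product action multiplied by $\det^{-1}$. The pair $(M_E,V_E)$ is obtained by letting the Galois group permute the three factors as it permutes the factors of $\Eb$.

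A column vector is a linear form on row vectors. So a cube over $\Fb$ is a trilinear form in $(v_1,v_2,v_3)$, which we view as a cubic form $P(v)$ on $\Eb^2$. It lies in $V_E(F)$ exactly when this cubic form is defined over $F$. Explicitly, $(a,e,f,b)\in F\oplus E\oplus E\oplus F$ is the form
\[
P(x,y)=aN(x)+\Tr(ex^\#y)+\Tr(fxy^\#)+bN(y),
\]
and $g\in M_E$ acts by
\[
(gP)(v)=\det(g)^{-1}P(vg).
\]

\subsection{\bf Two covariants.}
Let $P$ be a cube. Over $\Fb$, fixing $v_j$ in $P$ leaves a bilinear form in the other two vectors; let $S_j(v_j)$ be its matrix. Define $Q_P$ and $\beta_P$ componentwise by
\[
Q_P(v)_j=-\det S_j(v_j),\qquad
\beta_P(v)_j=\Bigl(-\frac{\partial P}{\partial y_j},\ \frac{\partial P}{\partial x_j}\Bigr).
\]
Both are defined over $F$, since expanding gives the formulas of \cite[\S10.1]{GS}:
\begin{align*}
Q_P(x,y)&=(e^\#-af)x^2+(\Tr(ef)-2ef-ab)xy+(f^\#-be)y^2,\\
\beta_P(x,y)&=\bigl(-ex^\#-by^\#-(fx)\times y,\ \ ax^\#+fy^\#+(ey)\times x\bigr).
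\end{align*}
We set $C_P=(E^2,Q_P,\beta_P)$. The quartic invariant is the discriminant of the binary form $Q_P$, namely
\[
\Delta(P)=(\Tr(ef)-ab)^2-4\Tr(e^\#f^\#)+4aN(f)+4bN(e)\in F.
\]
For the distinguished cube $P_0=N(x)-N(y)$ we have $C_{P_0}=C_0$ and $\Delta(P_0)=1$.
\vskip 5pt

Since $P$ is linear in $v_j$, we have $x_j\,\partial P/\partial x_j+y_j\,\partial P/\partial y_j=P$ for each $j$. This is the key identity
\begin{equation}\label{E:key}
[v,\beta_P(v)]=P(v).
\end{equation}
It characterizes $\beta_P$ among the quadratic maps with $\beta(tv)=t^\#\beta(v)$, because the $j$-th component of such a map does not involve $v_j$.

\begin{lemma}\label{L:cov}
For $g\in M_E$, with entries over any commutative $F$-algebra,
\[
Q_{gP}(v)=Q_P(vg),\qquad\beta_{gP}(v)\,g=\beta_P(vg),\qquad\Delta(gP)=\det(g)^2\Delta(P).
\]
In particular, $v\mapsto vg$ is an $E$-isomorphism $C_{gP}\to C_P$.
\end{lemma}

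\begin{proof}
We may extend scalars so that $E$ is split. Put $\delta=\det g$. The first slice of $gP$ is $\delta^{-1}g_2\,S_1(v_1g_1)\,{}^tg_3$, which has the same determinant as $S_1(v_1g_1)$. The other slices behave in the same way. This proves the first formula, and the third follows on taking discriminants. The second follows from the characterization \eqref{E:key}, since
\[
[v,\beta_P(vg)g^{-1}]=\delta^{-1}[vg,\beta_P(vg)]=\delta^{-1}P(vg)=(gP)(v).\qedhere
\]
\end{proof}

\subsection{\bf Normal form.}

\begin{lemma}\label{L:cube}
Every generic cube is equal to $gP_0$ for some $g\in M_E(\Fb)$.
\end{lemma}

\begin{proof}
The form $-\det S_1(v_1)$ is nondegenerate, so a linear change of $v_1$ over $\Fb$ turns it into $x_1y_1$. Then $P=x_1A+y_1B$, where the bilinear forms $A$ and $B$ are singular and $A+B$ is not. Hence $A=l_2(v_2)l_3(v_3)$ and $B=-m_2(v_2)m_3(v_3)$, where the linear forms $l_j,m_j$ are independent for $j=2,3$. In other words, the original cube is $P_0(vh)$ for some $h\in\GL_2(\Eb)$. Write $h=sh'$ with $s\in\Eb^\times$ and $\det h'=1$. Then $P_0(vh)=N(s)P_0(vh')$, and we may take $g=N(s)h'$.
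\end{proof}

\vskip 10pt

\section{\bf Generic Orbits}\label{S:orbits}

\subsection{\bf From cubes to algebras and back.}

\begin{thm}\label{T:orbits}
Let $P,P'\in V_E(F)$ be generic.
\vskip 5pt

\noindent (i) $C_P$ is a twisted composition algebra.
\vskip 5pt

\noindent (ii) Over any commutative $F$-algebra $R$, the $E$-isomorphisms $C_{P'}\to C_P$ are exactly the maps $v\mapsto vg$ with $g\in M_E(R)$ and $gP=P'$.
\vskip 5pt

\noindent (iii) Every twisted composition algebra is $E$-isomorphic to the algebra of a generic cube in $V_E(F)$.
\end{thm}

\begin{proof}
(i) By Lemmas \ref{L:cov} and \ref{L:cube}, $C_P$ is isomorphic to $C_0$ over $\Fb$.
\vskip 5pt

\noindent (ii) These maps are isomorphisms by Lemma \ref{L:cov}. Conversely, suppose that $g\in\GL_2(E\otimes_FR)$ defines an isomorphism. By \eqref{E:key},
\[
P(vg)=[vg,\beta_P(vg)]=[vg,\beta_{P'}(v)g]=\det(g)P'(v).
\]
Evaluating at a vector of $E^2$ where $P'$ is nonzero shows that $\det g$ lies in $R$, and hence in $R^\times$. Thus $g\in M_E(R)$, and the displayed identity says that $gP=P'$.
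\vskip 5pt

\noindent (iii) Identify the given algebra $C$ with $E^2$ by a choice of basis. Lemma \ref{L:algebra} provides $g\in\GL_2(\Eb)$ such that $v\mapsto vg$ is an isomorphism $C\to C_0$ over $\Fb$. As in (ii),
\begin{equation}\label{E:line}
P_0(vg)=\det(g)\,[v,\beta(v)].
\end{equation}
By \S\ref{SS:scalars}, the left side takes a value in $\Fb^\times$ at some $u\in C$. Then $[u,\beta(u)]$ is a unit of $E$, so $\{u,\beta(u)\}$ is a basis of $C$ (a reduced basis, in the language of \cite{GS}). We may suppose that this was the basis chosen at the start, so that $[u,\beta(u)]=1$.

Now \eqref{E:line} gives $\det g=P_0(ug)\in\Fb^\times$, so $g\in M_E(\Fb)$. The generic cube $P=gP_0$ equals $[v,\beta(v)]$ by \eqref{E:line}, so it is defined over $F$. Finally $C=C_P$, because the one map $v\mapsto vg$ is an isomorphism from each of them to $C_0$.
\end{proof}

\subsection{\bf Proof of Theorem \ref{T:main}(i) and (ii).}
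By Theorem \ref{T:orbits}, $P\mapsto C_P$ induces a bijection from (a) to (b). Taking $P'=P$, we see that $g\mapsto(v\mapsto vg^{-1})$ is an isomorphism of algebraic groups $\Stab_{M_E}(P)\to\Aut_E(C_P)$. Proposition \ref{P:springer} supplies the corresponding statements for (b) and (c). \qed

\vskip 10pt

\section{\bf Stabilizers}\label{S:stab}

\subsection{\bf A square root of $\Delta$.}
The pairing $[\ ,\ ]$ is perfect, so for each cube $P\in V_E(F)$ there is a unique matrix $I_P\in M_2(E)$ with
\[
b_{Q_P}(v,v')=[vI_P,v'].
\]
From $b_{Q_0}(v,v')=xy'+yx'$ and $Q_{gP}(v)=Q_P(vg)$ we get
\begin{equation}\label{E:I}
I_{P_0}=\diag(1,-1),\qquad I_{gP}=\det(g)\,gI_Pg^{-1}.
\end{equation}
Let $P$ be generic. Write $P=gP_0$ with $g\in M_E(\Fb)$, and put $\delta=\det g$. Then
\[
I_P=g\diag(\delta,-\delta)g^{-1},\qquad I_P^2=\delta^2=\Delta(P).
\]
Hence $\tau\mapsto I_P$ defines an $E$-algebra homomorphism
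\[
\rho:L=E[\tau]/(\tau^2-\Delta(P))\longrightarrow M_2(E).
\]

\subsection{\bf Proof of Theorem \ref{T:main}(iii).}
By the last formula of Lemma \ref{L:cov}, the determinant maps $\Stab_{M_E}(P)$ to $\mu_2=\Z/2\Z$. We claim that the required sequence is
\[
1\longrightarrow T_{E,K}\xrightarrow{\ \rho\ }\Stab_{M_E}(P)\xrightarrow{\ \det\ }\mu_2\longrightarrow1.
\]
Both $\rho$ and $\det$ are defined over $F$, so we may verify this over $\Fb$. The argument below applies to points over any commutative $\Fb$-algebra.
\vskip 5pt

Consider first $P_0$. By \eqref{E:I}, an element of determinant $1$ fixing $P_0$ commutes with $\diag(1,-1)$, so it has the form $\diag(r,r^{-1})$. Such a matrix sends $P_0$ to $N(r)N(x)-N(r)^{-1}N(y)$. The kernel of $\det$ on $\Stab_{M_E}(P_0)$ is therefore the $2$-dimensional torus
\[
T_0=\{\diag(r,r^{-1}):N(r)=1\}.
\]
The matrix $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ fixes $P_0$, has determinant $-1$, and acts on $T_0$ by inversion. Conjugating by $g$, we find that $\det:\Stab_{M_E}(P)\to\mu_2$ is surjective, that its kernel is $gT_0g^{-1}$, and that the nontrivial coset acts on the kernel by inversion.
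\vskip 5pt

It remains to identify the kernel. The substitution $\tau\mapsto(\delta,-\delta)$ identifies $L\otimes_F\Fb$ with $\Eb\times\Eb$, and in these coordinates
\[
\rho(r,s)=g\diag(r,s)g^{-1},\qquad N_{L/E}(r,s)=rs,\qquad N_{L/K}(r,s)=(N(r),N(s)).
\]
Thus $T_{E,K}$ consists of the pairs $(r,r^{-1})$ with $N(r)=1$, and $\rho$ maps it isomorphically onto $gT_0g^{-1}$. This completes the proof of Theorem \ref{T:main}. \qed

\vskip 10pt

\end{document}
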